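\documentclass[pra,aps,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Exact Constraints on the Ergodicity Breaking Transition in Disordered Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact constraints on finite-size scaling in random-field spin-1/2 chains with box disorder, a case not covered by the Harris-Chayes theorems.
Every bounded ergodicity indicator is the convolution of a bounded function with an explicit kernel, which gives an optimal bound on its slope.
It follows that a transition point drifting linearly with system size is incompatible with every diverging correlation length.
In particular, the Kosterlitz-Thouless collapse favored by the cost function approach cannot be asymptotic.
For a transition at finite disorder, we prove that a dynamically thermal transition point excludes a jump of local eigenstate indicators.
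If instead the integrals of motion keep a bounded range and a nonzero weight up to the transition, the transition point is nonergodic and the relaxation time diverges faster than exponentially on the ergodic side.
\end{abstract}

\maketitle

{\it Introduction.}
An isolated interacting system normally acts as its own heat bath, and its eigenstates look thermal~\cite{dalessio}.
Strong disorder in one dimension is believed to replace this behavior by many-body localization (MBL)~\cite{basko,oganesyan}.
How one regime turns into the other is still debated~\cite{review}.

Early numerical work~\cite{luitz} described the change by a power law in the distance from a critical disorder $W^*$,
\begin{equation} \label{xi0}
\xi_0=|W-W^*|^{-\nu}\,,
\end{equation}
and found $\nu\approx1$, below the Harris bound $\nu\geq2$~\cite{harris,ccfs,chandran}.
Renormalization group (RG) schemes later suggested the Kosterlitz-Thouless (KT) form~\cite{kt}
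\begin{equation} \label{xikt}
\xi_{\rm KT}=\exp\left\{b/\sqrt{|W-W^*|}\right\}\,,
\end{equation}
or a related infinite-order singularity~\cite{mhi}.
In avalanche theories the critical point itself is localized~\cite{thiery}.

\v Suntajs, Bon\v ca, Prosen and Vidmar~\cite{suntajs} compared Eqs.~(\ref{xi0}) and~(\ref{xikt}) by minimizing a cost function for chains of $L\leq20$ sites.
Their best collapse combines $\xi_{\rm KT}$ with a linear drift $W^*=w_0+w_1L$, a nearly thermal transition point and an emergent discontinuity.
They regarded it as compatible with the Harris bound and asked whether it is asymptotic.

Phenomenological work suggests that the drift is a small-size effect~\cite{drift}, while avalanche numerics push the transition to much larger disorder~\cite{avalanche}.
The rigorous results do not answer the question.
Recent proofs of MBL for bounded disorder densities~\cite{imbrie,dhh,borgnia} assume limited level attraction and require random interaction strengths.
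The unconditional theorem of Ref.~\cite{dghp} gives localization only with probability at least $\exp(-W^{-c}L)$, for an unspecified $c>0$.
Even the Harris bound is unavailable: Chandran, Laumann and Oganesyan~\cite{chandran} note that its constant is infinite for the box distribution used in simulations.

This Letter supplies the missing bound, with its optimal constant, and uses it to answer the question of Ref.~\cite{suntajs} in the negative.
That result needs no assumption and applies to the same models and indicators.
We then show which of the remaining features can coexist at a finite critical disorder.
The proofs are elementary and are given in full in the Supplemental Material.
They constrain a transition but do not establish that one exists.

{\it Model and Methodology.}
On a ring with an even number $L\geq6$ of sites, let
\begin{align} \label{ham}
\hat H={}&\sum_{j=1}^2J_j\sum_{\ell}\left(\hat s^x_\ell\hat s^x_{\ell+j}+\hat s^y_\ell\hat s^y_{\ell+j}+\Delta_j\hat s^z_\ell\hat s^z_{\ell+j}\right)\nonumber\\
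&+\sum_\ell w_\ell\hat s^z_\ell\,,
\end{align}
with independent fields $w_\ell$, uniform on $[-W,W]$.
The couplings are arbitrary, so both the Heisenberg and the $J_1$-$J_2$ model are included.
We work in the sector $s^z=0$, where the spectrum is almost surely simple (Sec.~S3).

An {\it indicator} is any measurable function $\chi$ of the matrix of $\hat H$ in this sector, with values in an interval of length $\Omega$.
Its disorder average is $X(W,L)$.
For the level spacing ratio $r$ one has $\Omega=1$.
For the half-chain entropy $S$, divided by its random-matrix value $S_{\rm RMT}$ as in Ref.~\cite{suntajs}, one has $\Omega=(L/2)\ln2/S_{\rm RMT}\to1$.
Any rule for selecting eigenstates is allowed, for example the 100 closest to the mean energy.

We use a weak notion of data collapse.
Let $\xi(d)$ be independent of $L$, continuous and strictly decreasing for $d>0$, and divergent as $d\to0$.
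Define $d_L(x)$ by $L/\xi(d_L)=x$, and let $W^*(L)$ stay bounded away from zero.
We say that $X$ {\it collapses} if, for one choice of the sign,
\begin{equation} \label{collapse}
X\big(W^*(L)\pm d_L(x),L\big)\to f(x)\qquad(L\to\infty)
\end{equation}
at two points $0<x_1<x_2$ with $D=|f(x_1)-f(x_2)|>0$.
The width of the scaling window is
\begin{equation}
\Gamma_L=d_L(x_2)-d_L(x_1)\to0\,.
\end{equation}

On the infinite chain we use the normalized trace $\tr$ and the norm $\|\hat O\|_2^2=\tr(\hat O^\dagger\hat O)$.
The memory of a local, traceless, Hermitian operator $\hat A$ is
\begin{equation} \label{memory}
M^A_T(W)=\mathbb E\int_0^\infty\frac{dt}{T}\,e^{-t/T}\,\tr\big[\hat A(t)\hat A\big]\,.
\end{equation}
It decreases with $T$ to a limit $M^A(W)$.
We call $W$ {\it dynamically thermal} if $M^A(W)=0$ for every such $\hat A$.
We omit the superscript for $\hat A=\hat\sigma\equiv2\hat s^z_0$.

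{\it Results.}
Statements (i) and (ii) concern the drift and the width of the transition.
Statements (iii) and (iv) concern the transition point.

(i) {\it For every indicator there is a function $\phi_L$, with values in the same interval as $\chi$, such that}
\begin{equation} \label{kernel}
X(W,L)=L(L-1)\int_0^1dt\;t^{L-2}(1-t)\,\phi_L(Wt)\,.
\end{equation}
{\it Consequently, for all $W$ and $L$,}
\begin{equation} \label{slope}
\left|\frac{\partial X}{\partial\ln W}\right|\leq\Omega L\left(1-\frac1L\right)^L<\frac{\Omega L}{e}\,,
\end{equation}
{\it and the first inequality is attained by some indicator. If $X$ collapses, then}
\begin{equation} \label{driftbound}
W^*(L)\leq\left(\frac{\Omega}{eD}+o(1)\right)L\,\Gamma_L\,.
\end{equation}

Since $\Gamma_L\to0$, every collapse requires $W^*(L)/L\to0$.
The specific bounds for $\xi_0$ and $\xi_{\rm KT}$ are listed in Table~\ref{tab}.
With a linear drift, the error of an attempted collapse is asymptotically at least $|f(x_1)-f(x_2)|/2$ for every pair $x_1,x_2>0$.

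Equation~(\ref{kernel}) also shows what a linear drift would have to look like.
If $W^*/L\to w_1>0$, every subsequential limit of $X(W^*+d,L)$ has the form
\begin{equation} \label{profile}
F(d)=\int_0^\infty du\;u\,e^{-u}\,\phi(d-w_1u)
\end{equation}
with bounded $\phi$.
Hence $|F'|\leq\Omega/(ew_1)$, and the crossover never sharpens.

The bound is quantitative.
For $S$ in the Heisenberg model, Ref.~\cite{suntajs} reports $(w_0,w_1,b)=(0.05,0.10,3.21)$.
Its data extend from the nearly thermal point $x=0$ to $x\approx4$, deep in the localized regime.
For $L\geq6000$ this whole range corresponds to $W-W^*<0.193$.
There Eq.~(\ref{slope}) allows $S$ to change by less than $0.72$, so a drop from near one to near zero is impossible.

(ii) Without drift, (i) gives $\nu\geq1$, and no argument valid for all indicators can give more.
The extremal indicator, however, depends only on the largest and smallest field.
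The Harris exponent returns once the transition point responds to the shape of the distribution.

Write $w_\ell=Wu_\ell$ and give $u_\ell$ the density $[1+\lambda v(u)]/2$ on $[-1,1]$.
Here $|v|\leq1$, $\int v=0$ and $0\leq\lambda\leq\lambda_1\leq1/2$.
All these distributions have hard edges, and $\lambda=0$ is the box.

{\it Suppose that, on a common interval of $W$ containing all the windows $[U_\lambda,U_\lambda+\Gamma]$, one has $X_\lambda\geq X_+$ for $W\leq U_\lambda$ and $X_\lambda\leq X_-<X_+$ for $W\geq U_\lambda+\Gamma$. Then}
\begin{equation} \label{harrisbox}
\Gamma\geq\frac{|U_{\lambda_1}-U_0|}{1+\lambda_1\Omega\sqrt{L/2}\,/(X_+-X_-)}\,.
\end{equation}

Assume that the collapse is uniform in $W$ and $\lambda$, with common $\xi$ and a common nonincreasing $f$.
Assume also that the deformation shifts $W^*$ by a fraction that does not vanish as $L\to\infty$.
Then Eq.~(\ref{harrisbox}) gives $W^*=O(\sqrt L\,\Gamma_L)$, the right column of Table~\ref{tab}, and in particular $\nu\geq2$.

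\begin{table}[t]
\caption{\label{tab}
Largest drift $W^*(L)$ compatible with a data collapse.
The left column is unconditional.
The right column uses the two assumptions stated after Eq.~(\ref{harrisbox}).}
\begin{ruledtabular}
\begin{tabular}{l|cc}
 & box disorder & shape-dependent $W^*$\\
\colrule
$\xi_0$ & $O(L^{1-1/\nu})$ & $O(L^{1/2-1/\nu})$\\
$\xi_{\rm KT}$ & $O(L/\ln^3L)$ & $O(\sqrt L/\ln^3L)$\\
any diverging $\xi$ & $o(L)$ & $o(\sqrt L)$
\end{tabular}
\end{ruledtabular}
\end{table}

(iii) We turn to a finite disorder $W_c>0$.
Let $q^A(W,L)$ be the average of $\langle\alpha|\hat A|\alpha\rangle^2$ over disorder and over all eigenstates $|\alpha\rangle$ in the sector.

{\it For every sequence $W_L\to W_c$,}
\begin{align}
\limsup_{W\to W_c}M^A(W)&\leq M^A(W_c)\,,\label{usc}\\
\limsup_{L\to\infty}q^A(W_L,L)&\leq M^A(W_c)\,.\label{usc2}
\end{align}
{\it If $W_c$ is dynamically thermal, the mean eigenstate entropy of $k$ adjacent spins tends to $k\ln2$ along every such sequence, for each fixed $k$. The mean half-chain entropy, before normalization, diverges.}

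Thus a dynamically thermal transition point excludes a jump of these local indicators.
It also excludes an area law that is uniform up to the transition.
The normalized half-chain entropy may still jump.

(iv) The opposite scenario is that localization stays strong up to $W_c$.
Fix $0<a\leq1$, $\zeta>0$ and $n_0$.
Let $G_n$ be the event that some Hermitian $\hat O$ supported on $[-n,n]$ satisfies
\begin{equation} \label{slow}
\|\hat O\|_2=1,\quad\tr(\hat O\hat\sigma)\geq a,\quad\|[\hat H,\hat O]\|_2\leq e^{-n/\zeta}.
\end{equation}
Let $p(W)$ be the probability that $G_n$ holds for all $n\geq n_0$.
One exponentially localized integral of motion that overlaps with $\hat\sigma$ produces this event for suitable $a,\zeta,n_0$ (Sec.~S4).
Define the relaxation time $t_m(W)=\sup\{T:M_T(W)\geq m\}$, which may be infinite.

{\it Suppose that $p_c=\limsup_{W\downarrow W_c}p(W)>0$. Then $M(W_c)\geq a^2p_c$, and for every $0<m<a^2p_c$,}
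\begin{equation} \label{essential}
\lim_{W\uparrow W_c}(W_c-W)\ln t_m(W)=\infty\,.
\end{equation}

This gives an unconditional alternative at every $W_c$.
Either $p(W)\to0$ as $W\downarrow W_c$ for all choices of $a,\zeta,n_0$, or the point $W_c$ is nonergodic and Eq.~(\ref{essential}) holds.

A localized transition point also limits how fast the drift can saturate.
If $S(W_c,L)\leq C/L$, every $W_L\leq W_c$ with $S(W_L,L)\geq1/2$ obeys
\begin{equation} \label{approach}
\ln\frac{W_c}{W_L}\geq\frac{\ln(L/2C)}{L}\,.
\end{equation}
The midpoint of the crossover then cannot approach $W_c$ from below as $1/L$.

{\it Discussion.}
At a fixed critical point, $\xi_{\rm KT}$ satisfies the Harris bound because it diverges faster than any power.
A drift changes this conclusion.
A sample of $L$ fields resolves only the {\it relative} change of $W$, and only to accuracy $1/L$.
The ansatz of Ref.~\cite{suntajs} requires the accuracy $1/(L\ln^3L)$.

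The idea that a finite sample cannot distinguish nearby distributions is due to Chayes, Chayes, Fisher and Spencer~\cite{ccfs}.
It was applied to $S$ and $r$ for smooth distributions in Ref.~\cite{chandran}, and our proof of (ii) uses their lemma.
We add the exact kernel for the box, its optimal constant, and the consequences for a drifting transition.

The relation between continuity and a thermal critical point was discussed in Refs.~\cite{grover,khemani}.
A localized critical point and superexponential relaxation were predicted by the RG of Ref.~\cite{thiery}, following the activated dynamics of Refs.~\cite{vosk}.
Statements (iii) and (iv) derive such behavior directly from Eq.~(\ref{ham}), under explicit hypotheses and without RG rules.
They also bear on the conflict between a thermal and a localized transition point noted in Ref.~\cite{suntajs}.
A dynamically thermal point is possible only if the integrals of motion lose their locality or their weight as $W_c$ is approached.

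{\it Conclusions.}
The KT collapse with a linearly drifting transition point must break down at large $L$ in both the Heisenberg and the $J_1$-$J_2$ model.
No other diverging correlation length can rescue it.
At finite critical disorder, a transition at which localization remains strong has a nonergodic critical point and an essential singularity in time.

These results fall short of determining the transition.
They do not show that $W^*(L)$ stays bounded, and (i) by itself does not exclude a drifting crossover that never sharpens.
Equation~(\ref{essential}) concerns a time scale, so it does not decide between Eqs.~(\ref{xi0}) and~(\ref{xikt}) for the length scale.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
{\large\bf Supplemental Material:\\
Exact Constraints on the Ergodicity Breaking Transition in Disordered Spin Chains}
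\end{center}

\section{Details about the kernel and the bound on the drift}

{\it Kernel.}
Since $\sum_\ell\hat s^z_\ell=0$ in the sector, adding a constant to all fields leaves $\chi$ unchanged.
Almost surely, the smallest and the largest field sit at unique sites $i\neq j$.
For fixed $(i,j)$ write
\begin{equation}
w_\ell=c+y\,u_\ell\,,\qquad u_i=-1,\quad u_j=1,\quad u_\ell\in[-1,1]\ \text{otherwise}.
\end{equation}
The volume element is $2y^{L-2}\,dc\,dy\,d^{L-2}u$.
The box is described by $0<y<W$ and $|c|\leq W-y$.
Define
\begin{equation}
\phi_L(y)=\frac{1}{L(L-1)\,2^{L-2}}\sum_{i\neq j}\int d^{L-2}u\;\chi(yu)\,.
\end{equation}
This is an average of $\chi$ and does not depend on $W$.
Integration over $c$ gives
\begin{equation}
X(W,L)=\frac{L(L-1)}{W^L}\int_0^Wdy\;y^{L-2}(W-y)\,\phi_L(y)\,,
\end{equation}
which is Eq.~(\ref{kernel}).

{\it Slope.}
In the variable $z=\ln W$, Eq.~(\ref{kernel}) reads $X=\int dz'\,k(z-z')\,\phi_L(e^{z'})$, with
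\begin{equation}
k(u)=L(L-1)\,e^{-(L-1)u}(1-e^{-u})\quad(u\geq0)\,,\qquad k(u)=0\quad(u<0)\,.
\end{equation}
The kernel is absolutely continuous.
It rises from zero to its maximum $k_{\max}=L(1-1/L)^L$ at $e^{-u}=1-1/L$, and then decreases to zero.
Hence $\int k'=0$ and $\int|k'|=2k_{\max}$.
Let $\chi_0$ be the midpoint of the interval of values of $\chi$.
Then
\begin{equation}
|\partial_zX|=\left|\int dz'\,k'(z-z')\,\big[\phi_L(e^{z'})-\chi_0\big]\right|\leq\frac\Omega2\cdot2k_{\max}\,,
\end{equation}
which is Eq.~(\ref{slope}).

For equality, take $\chi=1$ if $y<y_0$ and $\chi=0$ otherwise, and set $W=y_0/(1-1/L)$.
This $\chi$ is an indicator, because the diagonal elements of $\hat H$ in the sector determine all differences $w_\ell-w_{\ell'}$.
It satisfies $X(y_0+x/L,L)\to(1+x/y_0)\,e^{-x/y_0}$ for $x>0$, so it collapses with $\nu=1$.

{\it Drift.}
Put $W_i=W^*\pm d_L(x_i)$.
Since $d_L\to0$ and $W^*$ is bounded away from zero, Eq.~(\ref{slope}) yields
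\begin{equation} \label{twopoint}
|X(W_1,L)-X(W_2,L)|\leq\frac{\Omega L}{e}\left|\ln\frac{W_2}{W_1}\right|=\frac{\Omega L\,\Gamma_L}{e\,W^*}\,[1+o(1)]\,.
\end{equation}
Under Eq.~(\ref{collapse}) the left side tends to $D$, which proves Eq.~(\ref{driftbound}).
For $\xi_0$ one has $d_L=(x/L)^{1/\nu}$ and $\Gamma_L\propto L^{-1/\nu}$.
For $\xi_{\rm KT}$,
\begin{equation}
d_L(x)=\frac{b^2}{\ln^2(L/x)}\,,\qquad\Gamma_L=\frac{2b^2\ln(x_2/x_1)+o(1)}{\ln^3L}\,.
\end{equation}
This gives the left column of Table~\ref{tab}.
If $W^*/L\to w_1>0$, the right side of Eq.~(\ref{twopoint}) vanishes.
The larger of the two errors $|X(W_i,L)-f(x_i)|$ is then at least $|f(x_1)-f(x_2)|/2-o(1)$.

In the numerical example, $d_L(4)\leq3.21^2/\ln^2(1500)<0.193$ and $\Omega<1.001$ for $L\geq6000$.
Since $W^*\geq0.1L$, the change of $S$ is at most $1.001\times0.193/(0.1e)<0.72$.

{\it Limiting profile.}
Substitute $t=1-u/L$ in Eq.~(\ref{kernel}) and put $\tilde\phi_L(y)=\phi_L(W^*+y)$, extended by $\chi_0$ for $y\leq-W^*$.
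Then
\begin{equation}
X(W^*+d,L)=\int_0^Ldu\,\Big(1-\frac1L\Big)\,u\,\Big(1-\frac uL\Big)^{L-2}\,\tilde\phi_L\Big(d-\frac{W^*+d}{L}\,u\Big)\,.
\end{equation}
The probability density of the argument of $\tilde\phi_L$ converges pointwise, hence in $L^1$, to that of $d-w_1u$ with $u$ distributed as $ue^{-u}$.
The functions $\tilde\phi_L$ are uniformly bounded, so every subsequence has a further subsequence with a weak-$*$ limit $\phi$.
This proves Eq.~(\ref{profile}).
The bound on $F'$ follows from Eq.~(\ref{slope}).

\section{Harris bound for distributions with hard edges}

We first repeat the lemma of Refs.~\cite{ccfs,chandran} for the parameter $\lambda$, which does not move the support.
At fixed $W$,
\begin{equation}
\partial_\lambda X_\lambda=\mathbb E\Big[(\chi-\chi_0)\sum_\ell\frac{v(u_\ell)}{1+\lambda v(u_\ell)}\Big]\,.
\end{equation}
The summands are independent, with mean zero and variance $\frac12\int_{-1}^1du\,v^2/(1+\lambda v)\leq2$.
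The Cauchy-Schwarz inequality gives $|\partial_\lambda X_\lambda|\leq\Omega\sqrt{L/2}$.

Divide $[0,\lambda_1]$ into
\begin{equation}
N=1+\Big\lfloor\lambda_1\Omega\sqrt{L/2}\,/(X_+-X_-)\Big\rfloor
\end{equation}
equal steps.
For adjacent values $\lambda,\lambda'$ we then have $|X_\lambda-X_{\lambda'}|<X_+-X_-$ at every $W$.
If $U_{\lambda'}\geq U_\lambda+\Gamma$, the point $W=U_{\lambda'}$ would have $X_{\lambda'}\geq X_+$ and $X_\lambda\leq X_-$, a contradiction.
By symmetry, $|U_\lambda-U_{\lambda'}|<\Gamma$.
Summing over the steps gives $|U_{\lambda_1}-U_0|\leq N\Gamma$, and hence Eq.~(\ref{harrisbox}).

For a uniform collapse with the upper sign in Eq.~(\ref{collapse}), take $U_\lambda=W^*_\lambda+d_L(x_1)$, $\Gamma=\Gamma_L$, $X_+=f(x_1)-D/3$ and $X_-=f(x_2)+D/3$.
Monotonicity of $f$ gives the hypothesis of (ii) for large $L$.
The lower sign is analogous.
If $|W^*_{\lambda_1}-W^*_0|\geq cW^*_0$ with fixed $c>0$, we obtain $W_0^*=O(\sqrt L\,\Gamma_L)$.

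\section{Thermal transition point}

{\it Dynamics.}
We use the Lieb-Robinson bound~\cite{lr} in the following form.
Let $\hat A^{(n)}(t)$ be evolved with only those terms of $\hat H$ that lie inside $[-n,n]$.
For fields bounded by $W_c+1$,
\begin{equation} \label{lrb}
\|\hat A(t)-\hat A^{(n)}(t)\|\leq C_A\,e^{v|t|-n}\,.
\end{equation}
This holds on the infinite chain and on rings with $L>2n+4$, with constants independent of $L$ and of the fields.

The infinite-chain dynamics preserves $\tr$.
It therefore acts as a unitary group $e^{it{\cal L}}$ on the completion of the local operators in $\|\cdot\|_2$.
The generator is self-adjoint, and ${\cal L}\hat O=[\hat H,\hat O]$ for local $\hat O$.
Put $\bar A_T=T^{-1}\int_0^\infty dt\,e^{-t/T}\hat A(t)$.
Since $\tr[\hat A(t)\hat A]$ is real, the spectral theorem gives, for each sample,
\begin{equation} \label{spectral}
\int_0^\infty\frac{dt}{T}\,e^{-t/T}\,\tr[\hat A(t)\hat A]=\big\langle\hat A,(1+T^2{\cal L}^2)^{-1}\hat A\big\rangle=\tr\big(\bar A_T^2\big)\,.
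\end{equation}
Thus $M_T^A$ is nonnegative and nonincreasing in $T$, and $M^A=\inf_TM^A_T$.

{\it Semicontinuity.}
Fix $T$ and write $w_\ell=Wu_\ell$.
By Eq.~(\ref{lrb}), the trivial bound $2\|\hat A\|$ and dominated convergence, $\bar A_T^{(n)}\to\bar A_T$ in operator norm, uniformly in the fields and in $L$.
Each $\bar A^{(n)}_T$ is continuous in $W$, uniformly in $u$.
Hence $M^A_T(W)$ is continuous at $W_c$.
From $M^A\leq M_T^A$ we get $\limsup_{W\to W_c}M^A(W)\leq M^A_T(W_c)$.
Letting $T\to\infty$ proves Eq.~(\ref{usc}).

On the ring, $\hat A$ and $\bar A_T$ have the same expectation value in every eigenstate, and $\langle\alpha|\bar A_T|\alpha\rangle^2\leq\langle\alpha|\bar A_T^2|\alpha\rangle$.
Therefore
\begin{equation}
q^A(W_L,L)\leq\mathbb E\,\tr_L\big(\bar A_T^2\big)\,,
\end{equation}
where $\tr_L$ is the normalized trace over the sector.
Under $\tr_L$, each spin pattern on $[-n,n]$ has a probability tending to $2^{-(2n+1)}$.
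So $\tr_L\to\tr$ on the operators supported there.
The uniform approximation by $\bar A_T^{(n)}$ shows that the right side tends to $M_T^A(W_c)$.
Letting $T\to\infty$ proves Eq.~(\ref{usc2}).

{\it Entropies.}
Let $s_L(k)$ be the entropy of $k$ adjacent spins, averaged over disorder at $W_L$ and over all eigenstates in the sector.
The purity of their reduced state is $2^{-k}\sum_P\langle\alpha|\hat P|\alpha\rangle^2$, summed over the Pauli strings on these sites.
The entropy is at least minus the logarithm of the purity, so Jensen's inequality gives
\begin{equation}
k\ln2\geq s_L(k)\geq k\ln2-\ln\Big[1+\sum_{P\neq1}q^P(W_L,L)\Big]\,.
\end{equation}
At a dynamically thermal point the sum vanishes as $L\to\infty$, by Eq.~(\ref{usc2}).

The discriminant of $\hat H$ in the sector is a polynomial in the fields.
It is nonzero for $w_\ell=2^\ell h$ with $h$ large, so the spectrum is almost surely simple.
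The averages are therefore translation invariant.
As in Ref.~\cite{grover}, strong subadditivity~\cite{ssa} gives $s_L(k+1)+s_L(k-1)\leq2s_L(k)$, and purity gives $s_L(k)=s_L(L-k)$.
Hence $s_L(L/2)\geq s_L(k)$ for every $k$, and $s_L(L/2)\to\infty$.

\section{Lower bound for the relaxation time}

{\it Integrals of motion imply Eq.~(\ref{slow}).}
Let $\Pi_n$ be the orthogonal projection onto operators supported on $[-n,n]$.
Suppose that $\hat\tau$ is Hermitian, with
\begin{equation}
{\cal L}\hat\tau=0\,,\qquad\|\hat\tau\|_2=1\,,\qquad\tr(\hat\tau\hat\sigma)\geq a_0\,,\qquad\|(1-\Pi_n)\hat\tau\|_2\leq Ce^{-n/\zeta_0}\,.
\end{equation}
The operator ${\cal L}\Pi_n\hat\tau$ is supported on $[-n-2,n+2]$, so it equals $-\Pi_{n+2}{\cal L}(1-\Pi_n)\hat\tau$.
Only $O(n)$ terms of $\hat H$ touch this interval.
Hence ${\cal L}\Pi_{n+2}$ and its adjoint have norm $O(n)$, and $\|{\cal L}\Pi_n\hat\tau\|_2=O(n\,e^{-n/\zeta_0})$.

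For any $a<a_0$ and $\zeta>\zeta_0$, the normalized $\Pi_n\hat\tau$ therefore satisfies Eq.~(\ref{slow}) for all $n\geq n_0$.
Here $n_0$ depends only on these constants, the couplings and a bound on the fields.
In particular, $p_c>0$ whenever such a $\hat\tau$ exists with fixed $C,\zeta_0,a_0$ and with probability bounded away from zero as $W\downarrow W_c$.

{\it Memory.}
The event $G_n$ depends only on the fields in $[-n,n]$, and it is closed by compactness.
On this event, the Cauchy-Schwarz inequality gives a finite-time form of Mazur's bound~\cite{mazur},
\begin{equation}
a^2\leq\langle\hat O,\hat\sigma\rangle^2\leq\big(1+T^2\|{\cal L}\hat O\|_2^2\big)\,\big\langle\hat\sigma,(1+T^2{\cal L}^2)^{-1}\hat\sigma\big\rangle\,.
\end{equation}
Writing $P_W$ for the disorder law and using Eq.~(\ref{spectral}), we obtain for all $W$, $T$ and $n$
\begin{equation} \label{mazurT}
M_T(W)\geq\frac{a^2\,P_W(G_n)}{1+T^2e^{-2n/\zeta}}\,.
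\end{equation}

{\it The transition point.}
Put $B_N=\bigcap_{n_0\leq n\leq N}G_n$ and $B=\bigcap_NB_N$.
The probability $P_W(B_N)$ is continuous in $W$, because $B_N$ involves finitely many fields.
It is at least $p(W)$, so $P_{W_c}(B_N)\geq p_c$ for every $N$.
Thus $P_{W_c}(B)\geq p_c$.
Letting $n\to\infty$ and then $T\to\infty$ in Eq.~(\ref{mazurT}) gives $M(W_c)\geq a^2p_c$.

{\it The ergodic side.}
Fix $K>0$.
For $W=W_c-\delta$, choose
\begin{equation}
T=e^{K/\delta}\,,\qquad n=\lceil2\zeta K/\delta\rceil\,,
\end{equation}
so that $T^2e^{-2n/\zeta}\to0$ as $\delta\downarrow0$.
Let $E$ be the event that $|w_\ell|\leq W$ for all $|\ell|\leq n$.
Then
\begin{equation}
P_{W_c}(E)=(W/W_c)^{2n+1}\to\kappa=e^{-4\zeta K/W_c}>0\,.
\end{equation}
Conditioned on $E$, the fields in $[-n,n]$ have the law $P_W$.
For fixed $N\geq n_0$ and $n\geq N$ we therefore have
\begin{equation}
P_W(G_n)=P_{W_c}(G_n\,|\,E)\geq P_{W_c}(B\,|\,E)\geq P_W(B_N)-\frac{P_{W_c}(B_N\setminus B)}{P_{W_c}(E)}\,.
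\end{equation}
Let $\delta\downarrow0$ and then $N\to\infty$.
Since $P_{W_c}(B_N\setminus B)\to0$, we find $\liminf P_W(G_n)\geq p_c$.
Equation~(\ref{mazurT}) gives $\liminf M_T(W)\geq a^2p_c>m$.
Hence $t_m(W)\geq e^{K/\delta}$ for all small $\delta$.
As $K$ was arbitrary, Eq.~(\ref{essential}) follows.

{\it Approach to a localized point.}
For $W\leq W_c$, the joint density of the $L$ fields at $W$ is at most $(W_c/W)^L$ times the density at $W_c$.
The entropy is nonnegative, so
\begin{equation}
S(W,L)\leq(W_c/W)^L\,S(W_c,L)\,.
\end{equation}
Inserting $S(W_L,L)\geq1/2$ and $S(W_c,L)\leq C/L$ gives Eq.~(\ref{approach}).

\end{document}
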